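\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,esint,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[The sharp gap bound for strong existence]{The Sharp Gap Bound for Strong Existence in Double Phase Free Discontinuity Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
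We study the double phase Mumford--Shah functional
$$
\int_{\Omega\setminus K}\big(|\nabla u|^p+a(x)|\nabla u|^q\big)\,dx+\Hn(K)+\mu\int_{\Omega\setminus K}|u-g|^2\,dx,
$$
where $\Omega\subset\R^n$, $n\ge2$, $1<p<q$ and $0\le a(\cdot)\in C^{0,\alpha}(\Omega)$. We prove that it has a minimizer $(K,u)$ with $K$ closed, for all data, if and only if
$$
q\le p(1+\alpha).
$$
In this range every $SBV$ minimizer has an essentially closed jump set and is of class $C^{1,\beta}$ outside a closed set of the same measure. For every larger $q$ we construct data for which no strong minimizer exists and the closure of the jump set of every $SBV$ minimizer has Hausdorff dimension greater than $n-1$. Existence was previously known for $q<p(1+\alpha/n)$.
\end{abstract}
\maketitle

\section{\bf Introduction}\label{sec1}
This paper concerns the existence of minimizers for the free discontinuity functional
\begin{equation}\label{strong}
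\cE(K,u)\coloneqq\int_{\Omega\setminus K}H(x,|\nabla u|)\,dx+\Hn(K)+\mu\int_{\Omega\setminus K}|u-g|^2\,dx
\end{equation}
with the double phase bulk energy
$$
H(x,t)\coloneqq t^p+a(x)t^q .
$$
Throughout, $n\ge2$, $1<p<q$, $\alpha\in(0,1]$, $\Omega\subset\R^n$ is bounded and open, $\mu>0$ and $g\in L^\infty(\Omega)$. The coefficient $a(\cdot)$ is non-negative and satisfies $|a(x)-a(y)|\le[a]_\alpha|x-y|^\alpha$ for all $x,y\in\Omega$. The unknowns are a relatively closed set $K\subset\Omega$ and a scalar function $u$.

For $H(x,t)=t^2$, \eqref{strong} is the image segmentation functional of Mumford and Shah \cite{MS}, which also underlies the variational theory of brittle fracture \cite{FM}. The direct method produces a minimizer of a weak formulation in $SBV(\Omega)$, and the difficulty is to show that the jump set $J_u$ of this minimizer is essentially closed. For $H(x,t)=t^p$ this is the theorem of De Giorgi--Carriero--Leaci \cite{DCL}. It was extended to anisotropic integrands with $p$-growth by Fusco--Mingione--Trombetti \cite{FMT} and to variable exponents by Leone--Scilla--Solombrino--Verde \cite{LSSV1}.

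The double phase integrand goes back to Zhikov \cite{Z1,Z2}. Even without the surface term, its regularity theory depends on a gap bound between $p$ and $q$. Colombo--Mingione \cite{CM1,CM2} and Baroni--Colombo--Mingione \cite{BCM} proved that Sobolev minimizers have H\"older continuous gradients if $q/p\le1+\alpha/n$, if $u\in L^\infty$ and $q\le p+\alpha$, or if
\begin{equation}\label{gapHolder}
u\in C^{0,\gamma}\quad\text{and}\quad q<p+\frac{\alpha}{1-\gamma}.
\end{equation}
Further trade-offs between a priori information and the gap are given in \cite{Ok,HO2}. Counterexamples are due to Esposito--Leonetti--Mingione \cite{ELM}, Fonseca--Mal\'y--Mingione \cite{FMM} and Balci--Diening--Surnachev \cite{BDS}. By \cite{BDS,BGS} and the recent work of H\"ast\"o--Ok \cite{HO3}, the exact range in which the Lavrentiev phenomenon is excluded is
\begin{equation}\label{gapLav}
q\le p+\alpha\max\Big\{1,\frac{p-1}{n-1}\Big\}.
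\end{equation}

For \eqref{strong}, the best result known to us is that of Leone--Scilla--Solombrino--Verde \cite{LSSV2}. They proved strong existence for generalized Orlicz integrands under the continuity condition (VA1) of \cite{HO1}. For $H$ with a general coefficient in $C^{0,\alpha}$, this condition amounts to
\begin{equation}\label{gapOld}
\frac qp<1+\frac\alpha n .
\end{equation}
We determine the exact range. It does not depend on the dimension, and it is strictly larger than both \eqref{gapOld} and \eqref{gapLav}.

To state the results, for $u\in SBV(\Omega)$ and a Borel set $E\subset\Omega$ we put
$$
\cF(u,E)\coloneqq\int_EH(x,|\nabla u|)\,dx+\Hn(J_u\cap E),\qquad
\cG(u)\coloneqq\cF(u,\Omega)+\mu\int_\Omega|u-g|^2\,dx .
$$
\begin{definition}
A \emph{weak minimizer} is a minimizer of $\cG$ in $SBV(\Omega)$. A \emph{strong minimizer} is a minimizer of $\cE$ among all pairs $(K,u)$ with $K\subset\Omega$ relatively closed and $u\in W^{1,1}_{\rm loc}(\Omega\setminus K)$.
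\end{definition}
Weak minimizers always exist, see Lemma \ref{lem:basic}. We abbreviate
$$
\operatorname{data}\coloneqq(n,p,q,\alpha,[a]_\alpha,\mu,\|g\|_{L^\infty(\Omega)}).
$$

\begin{theorem}\label{thm1}
Assume that
\begin{equation}\label{gap}
q\le p(1+\alpha),
\end{equation}
and let $u$ be a weak minimizer. Then there is a relatively closed set $K\subset\Omega$ with $J_u\subset K$ and $\Hn(K\setminus J_u)=0$, and there are positive constants $\beta=\beta(n,p,q,\alpha)$, $\theta=\theta(\operatorname{data})$ and $r_0=r_0(\operatorname{data})$, such that the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item $u\in C^{1,\beta}_{\rm loc}(\Omega\setminus K)$, the pair $(K,u)$ is a strong minimizer, and $\min\cE=\min\cG$.
\item $\cF(u,B_r(x))\ge\theta r^{n-1}$ whenever $x\in K$, $r\le r_0$ and $B_r(x)\subset\Omega$.
\item If $q<p(1+\alpha)$, then $K=\overline{J_u}\cap\Omega$ and, for the same balls,
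$$
\theta r^{n-1}\le\Hn(K\cap B_r(x))\le\theta^{-1}r^{n-1}.
$$
\end{enumerate}
\end{theorem}

The second theorem shows that \eqref{gap} is necessary for every choice of $n$, $p$ and $\alpha$.

\begin{theorem}\label{thm2}
Assume that $q>p(1+\alpha)$, and let $\Omega=(-1,2)\times(0,1)^{n-1}$. Then there exist $d>n-1$, $0\le a(\cdot)\in C^{0,\alpha}(\overline\Omega)$, $\mu>0$ and $g\in C^\infty(\overline\Omega)$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item there is no strong minimizer;
\item every weak minimizer $u$ satisfies $\mathcal H^d(\overline{J_u}\cap\Omega)>0$, and hence $\Hn(\overline{J_u}\cap\Omega\setminus J_u)=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $u$ is of class $C^1$ outside $K$, Theorem \ref{thm1} also solves the classical formulation of \cite{DCL}, in which only functions in $C^1(\Omega\setminus K)$ compete.
\end{remark}
\begin{remark}
At the endpoint $q=p(1+\alpha)$ we prove the density bound for the full energy, which suffices for strong existence. We make no claim about {\rm(iii)} in this case.
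\end{remark}

The bound \eqref{gap} comes from an a priori estimate. A competitor may cut out any ball, so $\cF(u,B_r)\lesssim r^{n-1}$. The typical size $\lambda$ of the gradient in $B_r$ therefore obeys $\lambda^p\lesssim r^{-1}$, instead of the bound $\lambda^p\lesssim r^{-n}$ behind \eqref{gapOld}. The oscillation of $a(\cdot)$ is harmless when $r^\alpha\lambda^{q-p}$ is small, and this leads to \eqref{gap}. Formally, it is the threshold in \eqref{gapHolder} with $\gamma=1-1/p$. However, $u$ is not continuous, and $q$ may exceed the Sobolev exponent of $p$, so the usual gluing of competitors is not available. We follow the compactness scheme of \cite{DCL,LSSV2} and add a second truncation. Its height is low enough to control the $q$-term, and high enough that the new crack it creates has negligible cost.

For Theorem \ref{thm2} we arrange regions where $a>0$ around a product Cantor set of dimension greater than $n-1$. Neighbouring regions are joined by wedges which almost touch. A Sobolev function can pass from $0$ to $1$ across this structure while being locally constant where $a>0$, but only by concentrating its gradient between the tips of the wedges. The a priori estimate forbids such a concentration for a minimizer. A stopping time argument then shows that cracks must accumulate on a set of dimension greater than $n-1$. The wedges are a variant of Zhikov's checkerboard \cite{Z1,Z2}. Fractal arrangements of it appear in \cite{FMM,BDS}, and product Cantor sets were used to concentrate Jacobians by M\"uller \cite{Mu}.

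Section \ref{sec2} collects the tools. Section \ref{sec3} proves the decay estimates under \eqref{gap}. Section \ref{sec4} contains the construction and the stopping time argument. Both theorems are proved in Section \ref{sec5}.

\section{\bf Preliminaries}\label{sec2}
We use the notation of \cite{AFP} for $SBV$ functions. We write $s'=s/(s-1)$ for $s>1$, $g_\infty\coloneqq\|g\|_{L^\infty(\Omega)}$ and
$$
\Lambda\coloneqq4\mu g_\infty(1+2g_\infty)|B_1| .
$$
A \emph{box} is a product of bounded open intervals. The mean of $f$ over $E$ is $(f)_E=\fint_Ef\,dx$, and the median of $u$ over $E$ is
$$
\med(u,E)\coloneqq\inf\{s\in\R:|\{u>s\}\cap E|\le|E|/2\}.
$$
No gap bound is needed in this section.

\begin{lemma}\label{lem:basic}
Weak minimizers exist, and $\min\cG\le\inf\cE$. If $(K,u)$ is a strong minimizer, then $u\in SBV(\Omega)$ and $\Hn(J_u\setminus K)=0$. If $u$ is a weak minimizer or $(K,u)$ is a strong minimizer, then $|u|\le g_\infty$ and
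\begin{equation}\label{apriori}
\cF(u,D)\le\Hn(\partial D)+\mu g_\infty^2|D|
\end{equation}
for every ball or box $D\subset\Omega$. Finally, a weak minimizer satisfies
\begin{equation}\label{quasi}
\cF(u,B_r)\le\cF(v,B_r)+\Lambda r^n\min\{1,\|u-v\|_{L^\infty(B_r)}\}
\end{equation}
for every ball $B_r\subset\Omega$ and every $v\in SBV(B_r)$ with $\{v\ne u\}\Subset B_r$.
\end{lemma}
\begin{proof}
Let $\hat v$ be the truncation of $v$ at the levels $\pm g_\infty$. Replacing $v$ by $\hat v$ does not increase any term of $\cE$ or $\cG$, and it strictly decreases the last term unless $\hat v=v$. Thus minimizers are bounded by $g_\infty$. Weak minimizers exist by Ambrosio's closure and compactness theorems \cite[Theorems 4.7 and 4.8]{AFP} and the convexity of $H(x,|\cdot|)$. If $\cE(K,v)<\infty$, then $\hat v\in SBV(\Omega)$ and $\Hn(J_{\hat v}\setminus K)=0$ by \cite[Proposition 4.4]{AFP}. Hence $\cG(\hat v)\le\cE(K,v)$.

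To get \eqref{apriori}, replace $u$ by $0$ in $D$, and in the strong case replace $K$ by $(K\setminus D)\cup(\partial D\cap\Omega)$. To get \eqref{quasi}, compare $u$ with $\hat v$ and use
$|\hat v-g|^2-|u-g|^2\le4g_\infty\min\{2g_\infty,|u-v|\}$.
\end{proof}

The next lemma is the Poincar\'e inequality of De Giorgi--Carriero--Leaci. The last estimate is the usual one for the exponent $\tilde s\in[1,n)$ whose Sobolev conjugate is $sn'$, combined with $\tilde s\le s$.

\begin{lemma}[\cite{DCL}; \cite{AFP}, Theorem 4.14]\label{lem:poincare}
Let $u\in SBV(B_1)$ have median $0$, and let $\Hn(J_u)$ be smaller than a dimensional constant. Then there is a truncation $\bar u=\max\{\tau^-,\min\{u,\tau^+\}\}$, with $-\infty\le\tau^-\le0\le\tau^+\le\infty$, such that for every $s\ge1$,
$$
\begin{gathered}
|\{\bar u\ne u\}|\le c(n)\Hn(J_u)^{n'},\qquad|D\bar u|(B_1)\le2\int_{B_1}|\nabla u|\,dx,\\
\|\bar u\|_{L^{sn'}(B_1)}\le c(n,s)\|\nabla u\|_{L^s(B_1)}.
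\end{gathered}
$$
\end{lemma}

We also need a version for medians.

\begin{lemma}\label{lem:median}
Let $D$ be a box and let $T_1,T_2\subset D$ be cubes. There is $\eps=\eps(D,T_1,T_2)>0$ such that every $u\in SBV(D)$ with $\Hn(J_u)\le\eps$ satisfies
$$
|\med(u,T_1)-\med(u,T_2)|\le\frac1\eps\int_D|\nabla u|\,dx .
$$
\end{lemma}
\begin{proof}
Let $m_1<m_2$ be the two medians. For $m_1<s<m_2$, both $\{u>s\}$ and its complement in $D$ have measure at least $\frac12\min\{|T_1|,|T_2|\}$. By the relative isoperimetric inequality, the perimeter of $\{u>s\}$ in $D$ is at least some constant $2\eps>0$. If $w$ is the truncation of $u$ at $m_1$ and $m_2$, the coarea formula gives
$$
2\eps(m_2-m_1)\le|Dw|(D)\le\int_D|\nabla u|\,dx+(m_2-m_1)\Hn(J_u).
$$
The last term can be absorbed.
\end{proof}

\begin{lemma}[\cite{Li}, Lemma 5.1; see also \cite{HO1}, Lemma 4.12]\label{lem:frozen}
Let $G(t)=b_1t^p+b_2t^q$ with constants $b_1,b_2\ge0$, not both zero. Let $v$ be a finite energy local minimizer of $\int G(|\nabla v|)\,dx$ in $B_r$. There are $c\ge1$ and $\beta_0\in(0,1)$, depending only on $n,p,q$, such that for $\rho\le r/2$,
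$$
\sup_{B_{r/2}}G(|\nabla v|)+\Big(\frac r\rho\Big)^{\beta_0}\fint_{B_\rho}G(|\nabla v-(\nabla v)_{B_\rho}|)\,dx\le c\fint_{B_r}G(|\nabla v|)\,dx .
$$
\end{lemma}

\begin{lemma}[Morrey; \cite{GT}, Theorem 7.19]\label{lem:morrey}
Let $\gamma\in(0,1)$ and $u\in W^{1,1}(B_\rho)$. Suppose that $\fint_B|\nabla u|\,dx\le Ms^{\gamma-1}$ for every ball $B\subset B_\rho$, where $s$ is the radius of $B$. Then $u$ has a continuous representative, and $\osc_{B_{\rho/2}}u\le c(n,\gamma)M\rho^\gamma$.
\end{lemma}

\section{\bf Decay estimates}\label{sec3}
\subsection{A compactness lemma}
For $j\in\mathbb N$ let $\vartheta_j\in[0,1]$, and let the numbers $M_j,\Gamma_j$ and the measurable functions $b_j$ on $B_1$ satisfy
\begin{equation}\label{balance}
M_j\to\infty,\qquad0<\Gamma_j\le M_j^p,\qquad0\le b_j\le b_*M_j^{p-q}
\end{equation}
for some constant $b_*$. We put
$$
\begin{gathered}
G_j(t)\coloneqq\vartheta_jt^p+(1-\vartheta_j)t^q,\qquad H_j(y,t)\coloneqq G_j(t)+b_j(y)t^q,\\
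F_j(v,E)\coloneqq\int_EH_j(y,|\nabla v|)\,dy+\Gamma_j\Hn(J_v\cap E).
\end{gathered}
$$

\begin{lemma}\label{lem:compact}
Let $u_j\in SBV(B_1)$ satisfy $F_j(u_j,B_1)\le1$ and $\Hn(J_{u_j})\to0$. Suppose that there are $\delta_j\to0$ such that
$$
F_j(u_j,B_1)\le F_j(v,B_1)+\delta_j\quad\text{whenever }v\in SBV(B_1)\text{ and }\{v\ne u_j\}\Subset B_1 .
$$
Then there is $c_1=c_1(n,p,q)\ge1$ such that $\limsup_jF_j(u_j,B_\tau)\le c_1\tau^n$ for every $\tau\in(0,\frac14]$.
\end{lemma}
\begin{proof}
Fix $\tau$ and pass to a subsequence along which the upper limit is a limit. We may assume that $\med(u_j,B_1)=0$, that $\vartheta_j\to\vartheta$, and that the measures $\nu_j\coloneqq F_j(u_j,\cdot)$ converge weakly$^*$ in $B_1$ to a measure $\nu$. Let $G(t)=\vartheta t^p+(1-\vartheta)t^q$. We write $W^{1,G}$ for $W^{1,p}(B_1)$ if $\vartheta=1$, and for $W^{1,q}(B_1)$ otherwise.

\textbf{Step 1: Two truncations.} Let $\bar u_j$ be given by Lemma \ref{lem:poincare}, and let $w_j$ be the truncation of $\bar u_j$ at the levels $\pm M_j$. Then $|\nabla w_j|\le|\nabla u_j|$ and $\Hn(J_{w_j}\setminus J_{u_j})=0$. Since $t^p\le G_j(t)+1$, Lemma \ref{lem:poincare} gives
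\begin{equation}\label{bounds}
|D\bar u_j|(B_1)+\|\bar u_j\|_{L^{pn'}}+(1-\vartheta_j)^{1/q}\|\bar u_j\|_{L^{qn'}}\le c,
\end{equation}
and the same bounds hold for $w_j$. Along a subsequence, $w_j\to w$ in $L^1$, and hence in $L^p$. By Chebyshev's inequality, \eqref{balance} and $\Gamma_j\Hn(J_{u_j})\le1$,
\begin{equation}\label{cheap}
\Gamma_j|\{w_j\ne u_j\}|\le c\,\Gamma_j\Hn(J_{u_j})^{n'}+cM_j^pM_j^{-pn'}\longrightarrow0 .
\end{equation}

Let $T_k$ denote truncation at $\pm k$. The singular part of $DT_kw_j$ has mass at most $2k\Hn(J_{u_j})\to0$, and $\nabla T_kw_j$ is bounded in $L^p$. Thus $T_kw\in W^{1,p}(B_1)$ and $\nabla T_kw_j\rightharpoonup\nabla T_kw$ in $L^p$. Using weak lower semicontinuity and then letting $k\to\infty$, we obtain $w\in W^{1,G}$ and
\begin{equation}\label{lsc}
\int_{B_\rho}G(|\nabla w|)\,dy\le\liminf_j\nu_j(B_\rho)\qquad\text{for }\rho\le1 .
\end{equation}

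We claim that for $v\in C^\infty(\overline{B_1})$ and measurable $E\subset B_1$,
\begin{equation}\label{strongconv}
\int_EH_j(y,|w_j-v|)\,dy\longrightarrow\int_EG(|w-v|)\,dy .
\end{equation}
The $p$-term converges because $w_j\to w$ in $L^p$. The functions $(1-\vartheta_j)^{1/q}(w_j-v)$ converge in $L^1$ and are bounded in $L^{qn'}$, so they converge in $L^q$. Lastly, by \eqref{balance},
$$
b_j|w_j-v|^q\le cb_*\Big(\frac{|w_j|}{M_j}\Big)^{q-p}|w_j|^p+cb_*M_j^{p-q}\|v\|_{L^\infty}^q .
$$
Here $|w_j|/M_j$ is at most $1$ and tends to $0$ in measure, and $|w_j|^p$ converges in $L^1$. So the right-hand side tends to $0$ in $L^1$, which proves \eqref{strongconv}.

\textbf{Step 2: Gluing.} Let $0<\rho<\rho'<\rho''<1$ and $v\in C^\infty(\overline{B_1})$. Choose $\eta\in C_c^\infty(B_{\rho'})$ with $0\le\eta\le1$, $\eta=1$ on $B_\rho$ and $|\nabla\eta|\le2/(\rho'-\rho)$. For almost every radius, the inner and outer traces of $u_j$ and $w_j$ on the sphere agree with their pointwise values. By \eqref{cheap} and Fubini's theorem, there are such radii $\rho_j\in(\rho',\rho'')$ with
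$$
\Gamma_j\Hn(\partial B_{\rho_j}\cap\{w_j\ne u_j\})\longrightarrow0 .
$$
We compare $u_j$ with the function equal to $\eta v+(1-\eta)w_j$ in $B_{\rho_j}$ and to $u_j$ elsewhere. This gives
$$
\begin{aligned}
\nu_j(B_\rho)&\le\int_{B_\rho}H_j(y,|\nabla v|)\,dy+c\,\nu_j(B_{\rho''}\setminus B_\rho)\\
&\quad+c\int_{B_{\rho'}\setminus B_\rho}\Big[H_j(y,|\nabla v|)+\frac{H_j(y,|w_j-v|)}{(\rho'-\rho)^q}\Big]dy+o(1),
\end{aligned}
$$
where $c=c(q)$. Letting $j\to\infty$ and using \eqref{strongconv}, we get
$$
\begin{aligned}
\nu(B_\rho)&\le\int_{B_\rho}G(|\nabla v|)\,dy+c\,\nu(\overline{B_{\rho''}}\setminus B_\rho)\\
&\quad+c\int_{B_{\rho'}\setminus B_\rho}\Big[G(|\nabla v|)+\frac{G(|w-v|)}{(\rho'-\rho)^q}\Big]dy .
\end{aligned}
$$
By density, this holds for all $v\in W^{1,G}$.

\textbf{Step 3: Conclusion.} Take $\rho$ with $\nu(\partial B_\rho)=0$ and $v\in W^{1,G}$ with $v=w$ outside $B_\rho$, and let $\rho''\downarrow\rho$. Together with \eqref{lsc}, this yields
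$$
\int_{B_\rho}G(|\nabla w|)\,dy\le\nu(B_\rho)\le\int_{B_\rho}G(|\nabla v|)\,dy .
$$
Hence $w$ is a local minimizer, and $\nu(B_\rho)=\int_{B_\rho}G(|\nabla w|)\,dy$ for all such $\rho$. Since $\int_{B_1}G(|\nabla w|)\,dy\le1$, Lemma \ref{lem:frozen} gives $\nu(B_\rho)\le c\rho^n$ if in addition $\rho\le\frac12$. Choosing $\rho\in(\tau,2\tau)$ completes the proof.
\end{proof}

\subsection{Decay of the energy}
In the rest of this section we assume \eqref{gap}, and $u$ is a weak minimizer. We put
$$
\Phi(x,r)\coloneqq\frac{\cF(u,B_r(x))}{r^n},\qquad e(x,r)\coloneqq r\Phi(x,r),\qquad\chi\coloneqq\frac{\alpha p}{q-p},\qquad c_0\coloneqq2c_1 .
$$
Note that \eqref{gap} is equivalent to $\chi\ge1$.

\begin{lemma}\label{lem:decay}
For every $\tau\in(0,\frac14]$ there is $\eps(\tau)\in(0,1)$, depending also on $n,p,q,\alpha$ and $[a]_\alpha$, with the following property. If $B_r(x)\subset\Omega$, $r\le1$,
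\begin{equation}\label{small}
\Hn(J_u\cap B_r(x))\le\eps(\tau)r^{n-1}\quad\text{and}\quad r^\chi\Phi(x,r)\le\eps(\tau),
\end{equation}
then
$$
\Phi(x,\tau r)\le c_0\Phi(x,r)+\frac\Lambda{\eps(\tau)} .
$$
In particular, this holds if $e(x,r)\le\eps(\tau)$.
\end{lemma}
\begin{proof}
Suppose not. Then there are $\eps_j\to0$, coefficients $a_j$ with $[a_j]_\alpha\le[a]_\alpha$, functions $U_j$ satisfying \eqref{quasi} with $a_j$ and constants $\Lambda_j$, and balls $B_{r_j}(x_j)$, for which \eqref{small} holds with $\eps_j$ and the conclusion fails. Let $\Phi_j$ be the value of $\Phi$ for $U_j$ on $B_{r_j}(x_j)$. The failure of the conclusion gives $\Lambda_j/\eps_j<\tau^{-n}\Phi_j$. Hence $\Phi_j>0$ and $\delta_j\coloneqq\Lambda_j/\Phi_j\to0$.

Let $a_j^-\coloneqq\inf_{B_{r_j}(x_j)}a_j$, and define $\lambda_j>0$ by $\lambda_j^p+a_j^-\lambda_j^q=\Phi_j$. We set
$$
\begin{gathered}
u_j(y)\coloneqq\frac{U_j(x_j+r_jy)}{\lambda_jr_j},\qquad\vartheta_j\coloneqq\frac{\lambda_j^p}{\Phi_j},\qquad
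b_j(y)\coloneqq\big(a_j(x_j+r_jy)-a_j^-\big)\frac{\lambda_j^q}{\Phi_j},\\
\Gamma_j\coloneqq\frac1{r_j\Phi_j},\qquad M_j\coloneqq(r_j^\chi\Phi_j)^{-1/p}.
\end{gathered}
$$
Then $F_j$ is the rescaled energy divided by $r_j^n\Phi_j$, so $F_j(u_j,B_1)=1$. By \eqref{small}, $M_j\to\infty$ and $\Hn(J_{u_j})\to0$. Since $\chi\ge1$ and $r_j\le1$, we have $\Gamma_j\le M_j^p$. Since $\lambda_j^p\le\Phi_j$,
$$
0\le b_j\le2[a]_\alpha r_j^\alpha\Phi_j^{\frac{q-p}p}=2[a]_\alpha M_j^{p-q}.
$$
Thus Lemma \ref{lem:compact} applies. It contradicts $F_j(u_j,B_\tau)>2c_1\tau^n$.

The last assertion follows from $r^\chi\Phi(x,r)\le e(x,r)$.
\end{proof}

We now fix
$$
\tau_0\coloneqq\frac1{4c_0},\qquad\eps_0\coloneqq\eps(\tau_0),\qquad\eps_1\coloneqq2^{1-n}\eps_0,
$$
and $r_0\in(0,1]$ with $4\Lambda r_0\le\eps_0\eps_1$. If \eqref{small} holds with $\tau=\tau_0$, then
\begin{equation}\label{onestep}
e(x,\tau_0r)\le\frac14e(x,r)+\frac{\Lambda r}{\eps_0}.
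\end{equation}

\begin{lemma}\label{lem:iterate}
Let $B_r(x_0)\subset\Omega$, $r\le r_0$ and $e(x_0,r)\le\eps_1$. Then for every $\delta\in(0,1)$ there is a constant $C$ such that
$$
\Phi(x,\rho)\le C\rho^{-\delta}\qquad\text{for all }x\in B_{r/2}(x_0)\text{ and }\rho\le r/2 .
$$
\end{lemma}
\begin{proof}
For $x\in B_{r/2}(x_0)$ we have $e(x,r/2)\le\eps_0$. By \eqref{onestep} and induction, $e(x,\tau_0^ir/2)\le2^{-i}\eps_0$ for all $i\ge0$. Hence $e(x,\rho)\to0$ as $\rho\to0$, uniformly in $x$.

Given $\delta$, choose $\tau\le\frac14$ with $c_0\le\tau^{-\delta}$. Then choose $\rho_0\le r/2$ such that $e(x,\rho)\le\eps(\tau)$ for all these $x$ and all $\rho\le\rho_0$. Since $c_0\ge2$, Lemma \ref{lem:decay} gives
$$
\Phi(x,\tau^i\rho_0)+\frac\Lambda{\eps(\tau)}\le c_0^i\Big(\Phi(x,\rho_0)+\frac\Lambda{\eps(\tau)}\Big)\le C\tau^{-i\delta}
$$
for all $i\ge0$, and the claim follows.
\end{proof}

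\subsection{H\"older continuity of the gradient}
Without the fidelity term, the next lemma would follow from \cite{BCM}, see \eqref{gapHolder}. We give a direct proof which allows for that term.

\begin{lemma}\label{lem:gradient}
Let $U\subset\Omega$ be open and suppose that $u\in W^{1,1}(U)$. Assume that for every $\delta\in(0,1)$ there is $C$ such that $\int_{B_\rho}H(x,|\nabla u|)\,dx\le C\rho^{n-\delta}$ for all balls $B_\rho\subset U$. Then $u\in C^{1,\beta}_{\rm loc}(U)$ for some $\beta=\beta(n,p,q,\alpha)>0$.
\end{lemma}
\begin{proof}
Put
$$
\kappa\coloneqq\frac\alpha{4q},\qquad\delta\coloneqq\min\Big\{\frac\kappa{4q},\frac{\beta_0\kappa}{32n}\Big\}.
$$
Let $B_r=B_r(x_0)$ with $B_{20r}\subset U$, where $r$ is so small that $\ell\coloneqq r^{1+\kappa}\le r/2$. The constants $C$ below do not depend on $x_0$ or $r$. By Lemma \ref{lem:morrey}, $u\in C^{0,1-\delta}(B_{3r})$ with seminorm at most $C$. So the mollification $u_\ell$ of $u$ at scale $\ell$ satisfies
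\begin{equation}\label{moll}
|u-u_\ell|+\ell|\nabla u_\ell|+\ell^2|\nabla^2u_\ell|\le C\ell^{1-\delta}\qquad\text{in }B_{2r}.
\end{equation}
Let $R\coloneqq B_{r+\ell}\setminus\overline{B_{r-\ell}}$. Choose $\eta\in C_c^\infty(R)$ with $0\le\eta\le1$, $\eta=1$ near $\partial B_r$ and $|\nabla\eta|\le C/\ell$. The function $\tilde u\coloneqq u+\eta(u_\ell-u)$ satisfies $|\nabla\tilde u|\le|\nabla u|+C\ell^{-\delta}$. Covering $R$ by $C(r/\ell)^{n-1}$ balls of radius $\ell$, we obtain
\begin{equation}\label{ring}
\int_RH(x,|\nabla\tilde u|)\,dx\le Cr^{n-1}\ell^{1-q\delta}\le Cr^{n+\kappa/2}.
\end{equation}

Let $G(t)\coloneqq t^p+(\inf_{B_r}a)t^q$. For $y,z\in\partial B_r$ we have $|z-y|^2=2(y-x_0)\cdot(y-z)$, which is affine in $z$. Hence, by \eqref{moll}, $u_\ell$ satisfies the bounded slope condition on $\partial B_r$ with constant $Cr\ell^{-1-\delta}\le Cr^{-2\kappa}$. By the Hilbert--Haar theorem \cite[Theorem 1.2]{Gi}, the functional $\int_{B_r}G(|\nabla v|)\,dx$ has a Lipschitz minimizer $v$ with $v=u_\ell$ on $\partial B_r$ and $|\nabla v|\le Cr^{-2\kappa}$. It solves the Euler--Lagrange equation, so by convexity it is also a minimizer in $u_\ell+W^{1,1}_0(B_r)$. Moreover,
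$$
\int_{B_r}\big[H(x,|\nabla v|)-G(|\nabla v|)\big]dx\le Cr^{n+\alpha-2q\kappa}=Cr^{n+\alpha/2}.
$$
We apply \eqref{quasi} in $B_{2r}$ to the function equal to $v$ in $B_r$ and to $\tilde u$ elsewhere. This function differs from $u$ by at most $Cr^{1-2\kappa}\le Cr^{1/2}$. Using \eqref{ring} twice, we get
$$
\int_{B_r}G(|\nabla\tilde u|)\,dx\le\int_{B_r}H(x,|\nabla u|)\,dx+Cr^{n+\kappa/2}\le\int_{B_r}G(|\nabla v|)\,dx+Cr^{n+\kappa/2}.
$$
Put $Z\coloneqq|\nabla\tilde u|+|\nabla v|$. Since $\tilde u-v\in W^{1,1}_0(B_r)$, the Euler--Lagrange equation and the uniform convexity of $|\cdot|^p$ give
$$
\fint_{B_r}Z^{p-2}|\nabla\tilde u-\nabla v|^2\,dx\le Cr^{\kappa/2}.
$$
Also $\fint_{B_r}G(|\nabla v|)\,dx\le\fint_{B_r}G(|\nabla\tilde u|)\,dx\le Cr^{-\delta}$. By the Cauchy--Schwarz inequality,
$$
\fint_{B_r}|\nabla\tilde u-\nabla v|^p\,dx\le\fint_{B_r}Z^{p-1}|\nabla\tilde u-\nabla v|\,dx\le Cr^{\kappa/4-\delta/2}\le Cr^{\kappa/8}.
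$$
Since $\tilde u=u$ in $B_{r/2}$, Lemma \ref{lem:frozen} now yields, for $\rho\le r/2$,
$$
\fint_{B_\rho}|\nabla u-(\nabla v)_{B_\rho}|^p\,dx\le C\Big(\frac r\rho\Big)^nr^{\kappa/8}+C\Big(\frac\rho r\Big)^{\beta_0}r^{-\delta}.
$$
For small $r$ we may take $\rho=r^{1+\kappa/(16n)}$. The right-hand side is then at most $Cr^{\beta_0\kappa/(32n)}\le C\rho^{p\beta}$ with $\beta\coloneqq\beta_0\kappa/(64np)$. Campanato's characterization of H\"older continuity completes the proof.
\end{proof}

\section{\bf Stopping time argument}\label{sec4}
In this section $q>p(1+\alpha)$ and $\Omega=(-1,2)\times(0,1)^{n-1}$. All constants $C$ depend only on $n,p,q,\alpha$. We put
$$
\sigma\coloneqq\frac1p-\frac{1+\alpha}q>0 .
$$
Fix $\omega$ with $\max\{0,p-2\}<\omega<(p-1)^2/p$, so that $\zeta\coloneqq p-1-p'\omega>0$. Fix $X_0\ge1$ with $3\cdot2^{p'\omega}X_0^{-\zeta}\le\frac12$. For an integer $L$ let
$$
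m\coloneqq\lceil X_0L^{1/p'}\rceil=XL^{1/p'},\qquad l\coloneqq\lceil2L^{1/p}\rceil=YL^{1/p}.
$$
These identities define $X\in[X_0,2X_0]$ and $Y\in[2,3]$. We fix $L$ so large that
\begin{equation}\label{param}
2m+2\le L,\qquad3(2l+1)\le L,\qquad XL^{-\sigma}\le\tfrac12 .
\end{equation}
Finally, we set
$$
h\coloneqq\frac1L,\qquad r_k\coloneqq L^{-k},\qquad s_k\coloneqq\tfrac12(2X)^{-kp'},\qquad d\coloneqq n-1+\frac{\log Y}{\log L}>n-1 .
$$
The notation $r_k$ is used only in this section.

\subsection{The coefficient and a competitor}
We first work in the plane. Let $S\coloneqq(0,1)^2$ and
$$
S_{ij}\coloneqq\big(2ih,\tfrac13+2jh\big)+hS\qquad(1\le i\le m,\ 0\le j\le l).
$$
By \eqref{param}, these squares lie in $(0,1)\times(\frac13,\frac23)$. The squares with $j\ge1$ will carry the next generation, and those with $j=0$ carry the wedges. We put
$$
I\coloneqq\bigcup_{i=1}^m[2ih,(2i+1)h],\qquad P\coloneqq([0,1]\setminus I)\times(\tfrac14,\tfrac34).
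$$
Thus $P$ consists of $m+1$ vertical bars. On $\overline{S_{i0}}$ we use the coordinates $\xi\in[-1,1]^2$ obtained by translating and dilating, and we define
$$
Z_s\coloneqq\bigcup_{i=1}^m\big\{x\in\overline{S_{i0}}:|\xi_1|>\max\{|\xi_2|,s\}\big\}\qquad(0<s<1).
$$
Each square $S_{i0}$ therefore contains two wedges, attached to the two adjacent bars, whose tips are at distance $sh$.

The only \emph{planar cell} of generation $0$ is $S$. If $R=x_R+r_kS$ is a planar cell of generation $k$, its children are the squares $x_R+r_kS_{ij}$ with $j\ge1$. Let $S^-\coloneqq(-1,0)\times(0,1)$, $S^+\coloneqq(1,2)\times(0,1)$ and
$$
W\coloneqq S^-\cup S^+\cup\bigcup_{k\ge0}\ \bigcup_{R\text{ of generation }k}\big(x_R+r_k(P\cup Z_{s_k})\big).
$$
The left and right neighbouring squares of a child lie in the bars of its parent. Hence every planar cell $R$ of generation $k$ satisfies
\begin{equation}\label{Wcontains}
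x_R+r_k\big(S^-\cup S^+\cup P\cup Z_{s_k}\big)\subset W .
\end{equation}
For a parameter $A\ge1$ we define
\begin{equation}\label{coefficient}
a(x)\coloneqq A\dist\big((x_1,x_2),\R^2\setminus W\big)^\alpha .
\end{equation}
Then $0\le a\in C^{0,\alpha}(\overline\Omega)$, and $a(x)=0$ unless $(x_1,x_2)\in W$.

\begin{lemma}\label{lem:competitor}
There is $v\in W^{1,p}(\Omega)$, independent of $A$, such that $0\le v\le1$, $v=0$ for $x_1<0$, $v=1$ for $x_1>1$, and $a|\nabla v|^q=0$ almost everywhere.
\end{lemma}
\begin{proof}
We construct $v$ as a function of $(x_1,x_2)$. Let $f(x_1)\coloneqq|I\cap[0,x_1]|/(mh)$. Choose $\eta\in C_c^\infty(0,1)$ with $0\le\eta\le1$ and $\eta=1$ on $[\frac14,\frac34]$, and put
$$
\phi(x)\coloneqq\eta(x_2)f(x_1)+(1-\eta(x_2))x_1 .
$$
Then $\phi=x_1$ on $\partial S$, and $\phi$ is constant on each bar. On $S_{ij}$ it is an affine function of $x_1$ which increases by $1/m$. In particular, $\phi=(2i-1+\xi_1)/(2m)$ on $S_{i0}$.

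We define $\phi_s$ by replacing $\xi_1$ with $\xi_1/\max\{|\xi_1|,|\xi_2|,s\}$ in this formula on each $S_{i0}$, and $\phi_s=\phi$ elsewhere. The values on $\partial S_{i0}$ do not change. So $\phi_s$ is Lipschitz, takes values in $[0,1]$, and has zero gradient almost everywhere in $P\cup Z_s$. Since $0<\omega<p$ and $p-\omega<2$,
$$
\begin{aligned}
\int_S|\nabla\phi_s|^p\,dx&\le C+C\int_{[-1,1]^2}\max\{|\xi|,s\}^{-p}\,d\xi\\
&\le C+Cs^{-\omega}\int_{[-1,1]^2}|\xi|^{\omega-p}\,d\xi\le Cs^{-\omega}.
\end{aligned}
$$

Let $v_0\coloneqq\max\{0,\min\{x_1,1\}\}$. Suppose that, on each planar cell $R$ of generation $k$, the function $v_k$ has the form $c_R+m^{-k}(x-x_R)_1/r_k$. We put
$$
v_{k+1}(x)\coloneqq c_R+m^{-k}\phi_{s_k}\Big(\frac{x-x_R}{r_k}\Big)\qquad\text{for }x\in R,
$$
and $v_{k+1}=v_k$ outside these cells. Then $v_{k+1}$ is Lipschitz, takes values in $[0,1]$, and has the required form on the cells of generation $k+1$. There are $(ml)^k$ planar cells of generation $k$, and $ml\,m^{-p}L^{p-2}=X^{1-p}Y$. Therefore
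$$
\int|\nabla(v_{k+1}-v_k)|^p\,dx\le C(ml)^km^{-kp}r_k^{2-p}s_k^{-\omega}\le C\big(2^{p'\omega}YX^{-\zeta}\big)^k\le C2^{-k}.
$$
Also $|v_{k+1}-v_k|\le m^{-k}$. So $v_k$ converges in $W^{1,p}$ to a function $v$. The set $x_R+r_k(P\cup Z_{s_k})$ meets no cell of generation greater than $k$, so $v=v_{k+1}$ on it. Hence $\nabla v=0$ almost everywhere in $W$.
\end{proof}

\subsection{Estimates on cells}
A \emph{cell} of generation $k$ is a cube $Q=R\times Q''$, where $R$ is a planar cell of generation $k$ and $Q''$ is an open cube of the grid of side $r_k$ in $(0,1)^{n-2}$. If $n=2$, the second factor is absent. We write $Q_0=(0,1)^n$, $Q=x_Q+r_kQ_0$ and $k(Q)=k$. For $E\subset\R^n$ we put
$$
E(Q)\coloneqq x_Q+r_kE,\qquad Q^*\coloneqq\Omega(Q).
$$
The children of $Q$ are the cells of generation $k+1$ contained in $Q$. They form
$$
N\coloneqq lL^{n-2}
$$
rows parallel to the $x_1$-axis, with $m$ cells in each row.

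If $Q'$ is a child of $Q$, then $(Q')^*\subset Q$, and $(Q')^*$ meets no other child of $Q$. It follows that if neither of two cells $Q_1,Q_2$ contains the other and $Q_1^*\cap Q_2^*\neq\emptyset$, then they are consecutive cells of one row. Hence:
\begin{equation}\label{overlap}
\text{for pairwise disjoint cells $Q$, each point lies in at most two of the sets $Q^*$.}
\end{equation}

We introduce two cubes and two boxes in $\Omega$:
$$
\begin{aligned}
T^-&\coloneqq(-\tfrac23,-\tfrac13)\times(\tfrac13,\tfrac23)^{n-1},&
D^-&\coloneqq(-\tfrac23,\tfrac53h)\times(\tfrac13,\tfrac23)\times(0,1)^{n-2},\\
T^+&\coloneqq(\tfrac43,\tfrac53)\times(\tfrac13,\tfrac23)^{n-1},&
D^+&\coloneqq((2m+\tfrac43)h,\tfrac53)\times(\tfrac13,\tfrac23)\times(0,1)^{n-2}.
\end{aligned}
$$
If $Q_1,\dots,Q_m$ is a row of children of $Q$, ordered from left to right, then
\begin{equation}\label{row}
\begin{gathered}
T^+(Q_i)=T^-(Q_{i+1})\quad(1\le i<m),\\
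T^-(Q)\cup T^-(Q_1)\subset D^-(Q),\qquad T^+(Q)\cup T^+(Q_m)\subset D^+(Q).
\end{gathered}
\end{equation}
By \eqref{Wcontains} and \eqref{coefficient},
\begin{equation}\label{alower}
a\ge A(hr_k/3)^\alpha\qquad\text{on }D(Q)\coloneqq D^-(Q)\cup D^+(Q),\quad k=k(Q).
\end{equation}

In the rest of this section, $u\in SBV(\Omega)$ is any function satisfying
\begin{equation}\label{upper}
\int_DH(x,|\nabla u|)\,dx\le\Hn(\partial D)+|D|\qquad\text{for every ball or box }D\subset\Omega .
\end{equation}
We measure its increment across a cell by
$$
\Delta(Q)\coloneqq\med(u,T^+(Q))-\med(u,T^-(Q)).
$$
Let $\eps_*>0$ be the smallest of the constants in Lemma \ref{lem:median} over the following finitely many choices: $D\in\{\Omega,D^-,D^+\}$, and $T_1,T_2\subset D$ among the cubes $T^\pm$ and $T^\pm(Q')$ with $k(Q')=1$. A cell $Q$ of generation $k$ is \emph{good} if
$$
\Hn(J_u\cap Q^*)\le\eps_*r_k^{n-1},
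$$
and \emph{bad} otherwise.

\begin{lemma}\label{lem:good}
Let $Q$ be a good cell of generation $k$. Then every child $Q'$ of $Q$ satisfies
\begin{equation}\label{child}
N^{-(k+1)}|\Delta(Q')|\le Cr_{k+1}^d .
\end{equation}
Moreover, the error $E(Q)\coloneqq\Delta(Q)-N^{-1}\sum_{Q'}\Delta(Q')$, where the sum runs over all children of $Q$, satisfies
\begin{equation}\label{errors}
\sum_{Q\ {\rm good}}N^{-k(Q)}|E(Q)|\le CA^{-1/q}.
\end{equation}
\end{lemma}
\begin{proof}
By the rescaled form of Lemma \ref{lem:median} in $Q^*$, H\"older's inequality and \eqref{upper},
$$
|\Delta(Q')|\le Cr_k^{1-n}\int_{Q^*}|\nabla u|\,dx\le Cr_k\Big(\fint_{Q^*}|\nabla u|^p\,dx\Big)^{1/p}\le Cr_k^{1/p'}\le Cr_{k+1}^{1/p'}.
$$
Since $NL^{1/p'}=YL^{n-1}=L^d$, this gives \eqref{child}.

By \eqref{row}, the sum of $\Delta(Q_i)$ along a row equals $\med(u,T^+(Q_m))-\med(u,T^-(Q_1))$. We apply Lemma \ref{lem:median} in $D^-(Q)$ and $D^+(Q)$ and average over the $N$ rows. This yields
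$$
|E(Q)|\le Cr_k^{1-n}\int_{D(Q)}|\nabla u|\,dx .
$$
Let $D_k$ be the union of the sets $D(Q)$ over all cells of generation $k$, so that $|D_k|\le3(mN)^kr_k^n$. By \eqref{overlap}, H\"older's inequality, \eqref{alower} and \eqref{upper} with $D=\Omega$, generation $k$ contributes to \eqref{errors} at most
$$
CN^{-k}r_k^{1-n}|D_k|^{1/q'}(Ar_k^\alpha)^{-1/q}\Big(\int_\Omega a|\nabla u|^q\,dx\Big)^{1/q}\le CA^{-1/q}\varrho^k,
$$
where, by \eqref{param},
$$
\varrho\coloneqq\frac{L^{1/p'}}Y\Big(\frac{XY}L\Big)^{1/q'}L^{\alpha/q}=X^{1/q'}Y^{-1/q}L^{-\sigma}\le\frac12 .
$$
Summing over $k$ proves \eqref{errors}.
\end{proof}

In a cell without cracks, the wedges force a much smaller increment.

\begin{lemma}\label{lem:nocrack}
If $Q$ is a cell of generation $k$ and $u\in W^{1,1}(Q^*)$, then $|\Delta(Q)|\le C(2m)^{-k}$.
\end{lemma}
\begin{proof}
Let $U(y)\coloneqq r_k^{-1/p'}u(x_Q+r_ky)$ for $y\in\Omega$. By \eqref{upper}, $\fint_{B_\rho}|\nabla U|^p\,dy\le C/\rho$ for all balls $B_\rho\subset\Omega$. By Lemma \ref{lem:morrey}, $U$ is continuous and
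\begin{equation}\label{oscp}
\osc_{B_{\rho/2}}U\le C\rho^{1/p'}\qquad\text{whenever }B_\rho\subset\Omega .
\end{equation}
Let $W_k\coloneqq S^-\cup S^+\cup P\cup Z_{s_k}$. Suppose that $B_\rho(y)\subset\Omega$ and that the disc of radius $2\rho$ about $(y_1,y_2)$ lies in $W_k$. By \eqref{Wcontains} and $A\ge1$, we have $a\ge(r_k\rho)^\alpha$ on $x_Q+r_kB_\rho(y)$. So \eqref{upper} gives, for every ball $B_{\rho'}\subset B_\rho(y)$,
$$
\fint_{B_{\rho'}}|\nabla U|^q\,dy\le Cr_k^{q/p}(r_k\rho)^{-\alpha}(r_k\rho')^{-1}=Cr_k^{q\sigma}\rho^{-\alpha}(\rho')^{-1}.
$$
Lemma \ref{lem:morrey} then yields
\begin{equation}\label{oscq}
\osc_{B_{\rho/2}(y)}U\le Cr_k^\sigma\rho^{1-\frac{1+\alpha}q}.
\end{equation}
The exponent of $\rho$ is positive. Taking $\rho=\frac18$ and finitely many centres, we get $\osc_{T^\pm}U\le Cr_k^\sigma$.

Consider the segment
$$
\Sigma\coloneqq[-\tfrac12,\tfrac32]\times\{\tfrac13+\tfrac h2\}\times\{\tfrac12\}^{n-2}.
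$$
It joins $T^-$ to $T^+$ along the axis of the wedges. Let $V\coloneqq\{(2i+\frac12)h:1\le i\le m\}$, and for $y\in\Sigma$ put $\rho(y)\coloneqq\frac14\min\{h,\dist(y_1,V)\}$. Suppose that $\dist(y_1,V)\ge s_kh$. Every point $z$ of the disc of radius $2\rho(y)$ about $(y_1,y_2)$ satisfies
$$
|z_2-y_2|<\frac h2\quad\text{and}\quad\dist(z_1,V)>\max\Big\{|z_2-y_2|,\frac{s_kh}2\Big\}.
$$
So $z\in Z_{s_k}$ if $z_1\in I$, and $z\in S^-\cup P\cup S^+$ otherwise. Hence \eqref{oscq} holds with $\rho=\rho(y)$.

The set $\Sigma\cap\{\dist(y_1,V)\ge s_kh\}$ consists of $m+1$ segments. It can be covered by balls $B_{\rho(y)/2}(y)$ centred on it, with at most $C$ balls for each dyadic range of $\rho(y)$. Summing \eqref{oscq} as a geometric series, the oscillation of $U$ on each of these segments is at most $Cr_k^\sigma$. The rest of $\Sigma$ consists of $m$ segments of length $2s_kh$, and by \eqref{oscp} each contributes at most $Cs_k^{1/p'}$. Therefore
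$$
|\Delta(Q)|\le Cr_k^{1/p'}\big(r_k^\sigma+s_k^{1/p'}\big)=Cm^{-k}X^k\big(L^{-k\sigma}+s_k^{1/p'}\big)\le C(2m)^{-k},
$$
by \eqref{param} and the choice of $s_k$.
\end{proof}

\subsection{The total increment}
\begin{lemma}\label{lem:stopping}
Let $u\in SBV(\Omega)$ satisfy \eqref{upper} and $\Hn(J_u)\le\eps_*$. Suppose that there is a relatively closed set $K\subset\Omega$ with $\Hn(J_u\setminus K)=0$ and $\mathcal H^d(K)=0$. Then
$$
|\Delta(Q_0)|\le C\big(A^{-1/q}+\Hn(J_u)\big).
$$
\end{lemma}
\begin{proof}
Let $\delta>0$. Since $d>n-1$, the compact set $\overline K\subset K\cup\partial\Omega$ is $\mathcal H^d$-null. We cover it by finitely many open balls $B^{(i)}$ of radii $r_{k_i}$, with $k_i\ge1$ and $\sum_ir_{k_i}^d\le\delta$. A cell $Q$ is \emph{marked} if $k(Q)=k_i$ and $Q^*\cap B^{(i)}\ne\emptyset$ for some $i$. Each ball marks at most $C$ cells, so
\begin{equation}\label{marked}
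\sum_{Q\ {\rm marked}}r_{k(Q)}^d\le C\delta .
\end{equation}

Fix an integer $k_*\ge1$ larger than all $k_i$. The cell $Q_0$ is good and unmarked. Starting from it, we stop at a cell if it is bad, marked, or of generation $k_*$, and otherwise we replace it by its children. This produces a finite family $\mathcal S$ of pairwise disjoint stopping cells. Every cell that was replaced is good. Telescoping and \eqref{errors} give
\begin{equation}\label{telescope}
|\Delta(Q_0)|\le CA^{-1/q}+\sum_{Q\in\mathcal S}N^{-k(Q)}|\Delta(Q)| .
\end{equation}
We split the last sum into three parts. Note that \eqref{child} applies to every $Q\in\mathcal S$, because its parent is good.

\textbf{Bad cells.} For these, $r_{k(Q)}^d\le r_{k(Q)}^{n-1}\le\eps_*^{-1}\Hn(J_u\cap Q^*)$. By \eqref{child} and \eqref{overlap}, they contribute at most $C\Hn(J_u)$.

\textbf{Marked cells.} By \eqref{child} and \eqref{marked}, they contribute at most $C\delta$.

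\textbf{Remaining cells.} Such a cell $Q$ has generation $k_*$ and no marked ancestor. If $Q^*$ met some $B^{(i)}$, then the ancestor of $Q$ of generation $k_i$ would be marked. Hence $Q^*\cap K=\emptyset$, and so $u\in W^{1,1}(Q^*)$. There are at most $(mN)^{k_*}$ such cells. By Lemma \ref{lem:nocrack}, they contribute at most $C2^{-k_*}$.

We insert these bounds in \eqref{telescope}, and let $k_*\to\infty$ and then $\delta\to0$.
\end{proof}

\section{\bf Proof of the main results}\label{sec5}
\subsection{Proof of Theorem \ref{thm1}}
We use the notation of Section \ref{sec3} and define
$$
K\coloneqq\Big\{x\in\Omega:\limsup_{r\to0}e(x,r)>0\Big\}.
$$
By Lemma \ref{lem:iterate}, $\Omega\setminus K$ is open, and
\begin{equation}\label{lower}
e(x,r)>\eps_1\qquad\text{whenever }x\in K,\ r\le r_0\text{ and }B_r(x)\subset\Omega .
\end{equation}
This proves (ii).

The measure $\cF(u,\cdot)$ is the sum of a finite absolutely continuous measure and the restriction of $\Hn$ to $J_u$, which is also finite. By the standard density theorems \cite[Sections 2.3 and 2.4.3]{EG}, $e(x,r)\to0$ at $\Hn$-almost every $x\notin J_u$, and $\limsup_{r\to0}e(x,r)>0$ at $\Hn$-almost every $x\in J_u$. Thus $K$ and $J_u$ differ by an $\Hn$-null set, and $u\in W^{1,p}_{\rm loc}(\Omega\setminus K)$. Lemmas \ref{lem:iterate} and \ref{lem:gradient} give $u\in C^{1,\beta}_{\rm loc}(\Omega\setminus K)$, and in particular $J_u\subset K$. By Lemma \ref{lem:basic},
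$$
\cE(K,u)=\cG(u)=\min\cG\le\inf\cE .
$$
This proves (i).

Finally, let $q<p(1+\alpha)$, so that $\chi>1$. By \eqref{apriori},
$$
e(x,r)\le e_*\coloneqq n|B_1|+\Lambda\qquad\text{for }r\le1\text{ and }B_r(x)\subset\Omega,
$$
which gives the upper bound in (iii). We decrease $r_0$ so that $e_*r_0^{\chi-1}\le\eps_0$. Then the second condition in \eqref{small} holds, with $\tau=\tau_0$, on every ball of radius at most $r_0$. Choose $i\in\mathbb N$ with $4^{-i}e_*\le\eps_1/2$. Suppose that $x\in K$, $r\le r_0$, $B_r(x)\subset\Omega$ and
$$
\Hn(J_u\cap B_r(x))\le\eps_0(\tau_0^ir)^{n-1}.
$$
Then the first condition in \eqref{small} holds at the radii $r,\tau_0r,\dots,\tau_0^{i-1}r$. Applying \eqref{onestep} $i$ times, we get
$$
e(x,\tau_0^ir)\le4^{-i}e_*+\frac43\cdot\frac{\Lambda r}{\eps_0}\le\frac{\eps_1}2+\frac{\eps_1}3,
$$
which contradicts \eqref{lower}. This proves the lower bound in (iii). It also shows that $K\subset\overline{J_u}$, and hence $K=\overline{J_u}\cap\Omega$.\qed

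\subsection{Proof of Theorem \ref{thm2}}
We use the notation of Section \ref{sec4}. Let $v$ be given by Lemma \ref{lem:competitor}, and let $t\in(0,1)$ be a small number to be fixed. We take $a(\cdot)$ as in \eqref{coefficient} with $A\coloneqq t^{-2q}$, and $\mu\coloneqq1/t$. We choose $g\in C^\infty(\overline\Omega)$ with
$$
0\le g\le t\quad\text{and}\quad\int_\Omega|g-tv|^2\,dx\le t^{p+1}.
$$
Since $a|\nabla v|^q=0$, we have
\begin{equation}\label{energy}
\cG(tv)=\cE(\emptyset,tv)\le Ct^p .
\end{equation}
Here and below, $C$ does not depend on $t$.

Suppose that one of the two assertions fails. Then either $(K,u)$ is a strong minimizer, or $u$ is a weak minimizer and $K\coloneqq\overline{J_u}\cap\Omega$ is $\mathcal H^d$-null. In the first case $\Hn(K)<\infty$, so $\mathcal H^d(K)=0$ as well. In both cases Lemma \ref{lem:basic} gives $u\in SBV(\Omega)$ and $\Hn(J_u\setminus K)=0$. It also gives \eqref{upper}, because $\mu g_\infty^2\le t\le1$. By minimality and \eqref{energy},
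$$
\Hn(J_u)\le Ct^p\quad\text{and}\quad\int_\Omega|u-tv|^2\,dx\le Ct^{p+1}.
$$
The second estimate implies $|\{|u-tv|>t/4\}|\le Ct^{p-1}$. For small $t$ this is less than $|T^\pm|/2$. Since $v=0$ on $T^-$ and $v=1$ on $T^+$, we obtain $\Delta(Q_0)\ge t/2$. For small $t$ we also have $\Hn(J_u)\le\eps_*$. Lemma \ref{lem:stopping} therefore gives
$$
\frac t2\le C(t^2+t^p).
$$
Since $p>1$, this is false once $t$ is small enough in terms of $n,p,q,\alpha$. For such $t$, there is no strong minimizer, and every weak minimizer satisfies $\mathcal H^d(\overline{J_u}\cap\Omega)>0$. The last claim in (ii) follows from $d>n-1$ and $\Hn(J_u)<\infty$.\qed

\end{document}
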